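\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Exact construction of Latin squares with prescribed rectangular regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a gerechte design, such as a completed Sudoku, an $n\times n$ array is divided
into $n$ regions of $n$ cells, and each of $n$ symbols occurs once in every row,
column and region. Vaughan asked in 2009 whether such a design exists whenever
all the regions are rectangles. We prove that it does for all sufficiently large
$n$, provided that the widths of the regions are within a factor $n^{1/600}$ of
each other. No assumption is made on the number of shapes, on the arithmetic of
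their sides, or on their arrangement. We also answer the question completely when
$n$ is a prime power, and when there are at most two shapes. These last results
hold even if the regions wrap around a torus, which settles a question of
Courtiel and Vaughan. Our constructions run in polynomial time.
\end{abstract}

\section{Introduction}

Experimental layouts often have to balance several sources of variation at once.
A Latin square balances two of them, represented by its rows and columns. To
account also for differences between areas of a field, Behrens~\cite{Beh}
introduced \emph{gerechte designs}, of which Sudoku is the best known
example~\cite{BCC}. A \emph{gerechte framework} of order $n$ is a partition of an
$n\times n$ array into $n$ regions of $n$ cells. A Latin square \emph{realizes}
the framework if every region contains each symbol exactly once.

Not all frameworks are realizable, and Vaughan~\cite{Vau} proved that deciding
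realizability is NP-complete. In the same paper he asked whether a framework is
always realizable if its regions are rectangles. Courtiel and Vaughan~\cite{CV}
gave a positive answer in two situations. In the first, every region is an
$a\times b$ or a $b\times a$ rectangle. In the second, the shapes are arbitrary,
but the regions are arranged in columns or, more generally, in a tree structure,
meaning that the cells below any region form a union of regions. They restated
the general question, and also asked whether their first result remains true on
a torus. Latin squares realizing several regular grids of boxes at once have been
studied in~\cite{HH}, and an equitable version of the realizability problem is
posed in~\cite{BJ}. However, we know of no further progress on the two questions.

The proofs in~\cite{CV} use Hilton's method of amalgamation~\cite{Hil}. One
merges rows or columns that no boundary separates, fills the smaller array, and
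undoes the merging by colouring the edges of bipartite graphs. In a general
framework there may be nothing to merge, since every grid line can carry a piece
of boundary.

Here we give two constructions that avoid this difficulty. The first is
arithmetic. It settles the question on the torus, and Vaughan's question for all
prime power orders. The second merges symbols, and combines rounding with a
random choice and an exact repair. It applies to all large frameworks whose
widths differ by at most a small power of $n$. Vaughan's question without any
restriction remains open.

\section{Mathematical foundations}

\subsection{Rectangular frameworks}

A framework is \emph{rectangular} if each region is a product $R=I_R\times J_R$
of an interval of rows and an interval of columns. It is \emph{toroidal} if cyclic
intervals are allowed, so rectangular frameworks are a special case. The height
and width of $R$ are $h_R=|I_R|$ and $w_R=|J_R|$, with $h_Rw_R=n$. The
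\emph{spread} of the framework is
\[
 \rho=\frac{\max_R w_R}{\min_R w_R}=\frac{\max_R h_R}{\min_R h_R}\,.
\]
Our results can now be stated.

\begin{theorem}\label{arith}
A toroidal framework is realizable if its heights take at most two values, or if
they are totally ordered by divisibility.
\end{theorem}

\begin{corollary}
Every toroidal framework of prime power order is realizable. So is every toroidal
framework whose regions are $a\times b$ or $b\times a$ rectangles.
\end{corollary}

\begin{theorem}\label{main}
There is an $n_0$ such that every rectangular framework of order $n\geqslant n_0$
and spread $\rho\leqslant n^{1/600}$ is realizable.
\end{theorem}

In particular, Theorem~\ref{main} applies if the ratio of the long side to the
short side of each region is at most $n^{1/600}$. The classical tools used in the
proofs are stated in Appendix~\ref{tools}.

\subsection{Tracks and digits}

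For Theorem~\ref{arith}, we treat rows and columns separately, letting the low
digits of a symbol determine its row within a region, and the high digits its
column. Index rows, columns and symbols by $\Zn$.

A \emph{track} of period $d$, where $d\mid n$, is either a \emph{segment}, whose
support is a cyclic interval of length $d<n$, or a \emph{ring}, whose support is
$\Zn$. A \emph{labelling} of a segment is a bijection from its support to
$\mathbb Z_d$. A labelling of a ring is a $d$-periodic map $\Zn\to\mathbb Z_d$
that is bijective on $d$ consecutive points. A multiset of tracks $T$, with
periods $d_T$, is \emph{tight} if
\begin{equation}\label{tight}
 \sum_{T\ni i}\frac1{d_T}=1\qquad\text{for all }i\in\Zn .
\end{equation}
Labellings $\lambda_T$ are \emph{exact} if, for every $i$, the residue classes
$\lambda_T(i)\bmod d_T$ of the tracks containing $i$ partition $\Zn$. The next
lemma extends the divisibility argument and the cyclic shifts
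of~\cite[Section~4]{CV}.

\begin{lemma}\label{tracks}
A tight multiset of tracks has exact labellings if its set of periods $D$ has at
most two elements or is totally ordered by divisibility.
\end{lemma}
\begin{proof}
We use induction on the sum of the elements of $D$. If $D=\{1\}$, each point lies
in exactly one track, and the claim is trivial. Otherwise, there are $d\in D$ and
a prime $p\mid d$ that divides $d$ to a strictly higher power than it divides any
other element of $D$. For a chain, take the largest $d$ and a prime factor of its
ratio to the next element (or of $d$, if $|D|=1$). For any other pair, take a
prime whose two exponents differ. Replacing $d$ with $d'=d/p$ preserves the
hypothesis on $D$.

Let $c(i)$ be the number of tracks of period $d$ containing $i$. Comparing powers
of $p$ in~\eqref{tight} gives $p\mid c(i)$. Suppose that $d<n$, and let $N(i)$
count the segments of period $d$ that start at $i$. Since
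$c(i)-c(i-1)=N(i)-N(i-d)$, the remainder $r(i)$ of $N(i)$ modulo $p$ depends only
on $i\bmod d$. For each $0\leqslant i<d$, form $r(i)$ rings of period $d$, each by
joining segments that start at $i,i+d,\dots,i+n-d$. Any labelling of such a ring
restricts to labellings of these segments. Now every $N(i)$ is divisible by $p$,
and as $p\mid c(i)$, so is the number of rings of period $d$. If $d=n$, there are
only rings of period $d$, and the same conclusion holds. Thus, the tracks of
period $d$ can be divided into bundles of $p$ tracks with equal support.

Replace each bundle of rings with one ring of period $d'$, and each bundle of
segments with the $p$ consecutive segments of period $d'$ that partition its
support. The new multiset is tight, so it has exact labellings. For a given
bundle, let $a$ be the first point of its support ($a=0$ for rings), and let
$\lambda'(i)\in\{0,\dots,d'-1\}$ be the label at $i$ of its replacement. Label its
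members, numbered $u=0,\dots,p-1$, by
\[
 \lambda_u(a+k)=\lambda'(a+k)+d'\bigl(u+\lfloor k/d'\rfloor\bigr)\pmod d .
\]
Each $\lambda_u$ is bijective for $0\leqslant k<d$, and is $d$-periodic in the
case of rings. At each point $i$, the $p$ classes $\lambda_u(i)\bmod d$ partition
the class $\lambda'(i)\bmod d'$. Hence the labellings are exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arith}]
The intervals $I_R$, with periods $h_R$, form a tight multiset, because
$1/h_R=w_R/n$ and the widths along a row add up to $n$. The same is true of the
intervals $J_R$, with periods $w_R$. Lemma~\ref{tracks} applies to both, giving
exact labellings $\lambda_R$ and $\mu_R$.

We combine them by digit reversal, as in van der Corput's sequence~\cite{vdC}.
For $z\in\Zn$, define $z^*$ by reversing the $k$ base-$p$ digits of $z\bmod p^k$,
for each maximal prime power $p^k$ dividing $n$. This is a permutation of $\Zn$.
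For each $p$, the residue $z\bmod h_R$ records some of the lowest digits of $z$,
and $z^*\bmod w_R$ records exactly the others. So the map
$z\mapsto(z\bmod h_R,\,z^*\bmod w_R)$ is a bijection onto
$\mathbb Z_{h_R}\times\mathbb Z_{w_R}$. In the cell $(i,j)$ of $R$, write the
unique $z$ with
\[
 z\equiv\lambda_R(i)\pmod{h_R},\qquad z^*\equiv\mu_R(j)\pmod{w_R}.
\]
Then $R$ contains every symbol. Its cells in row $i$ contain the entire class
$\lambda_R(i)\bmod h_R$, so by exactness every row contains every symbol. The same
argument, applied to $z^*$, works for the columns.
\end{proof}

\subsection{Symbol classes}

From here on, frameworks are rectangular, and rows and columns are numbered
$1,\dots,n$. The vertical line $x\in\{0,\dots,n\}$ has $x$ columns to its left,
and the horizontal line $y$ has $y$ rows above it. A region \emph{crosses} a line
if it has cells on both sides. If $f_R(x)$ is the fraction of $R$ to the left of
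the line $x$, then counting cells gives
\begin{equation}\label{area}
 \sum_R f_R(x)=x ,
\end{equation}
and similarly for horizontal lines. The \emph{slice} $(R,i)$, for $i\in I_R$,
consists of the $w_R$ cells of $R$ in row $i$.

Call a square matrix \emph{regular} if all its row and column sums are equal.
As in~\cite{CV}, consider the matrix $M$, indexed by regions and rows, with
$M(R,i)=w_R$ if $i\in I_R$ and $M(R,i)=0$ otherwise. It is regular, with sums $n$.
A \emph{class system} is a decomposition
\[
 M=\sum_\kappa t_\kappa\Pi_\kappa
\]
into permutation matrices with positive integer coefficients. We call $t_\kappa$
the \emph{size} of the class $\kappa$, and say that $\kappa$ \emph{visits} the
slice $(R,i)$ if $\Pi_\kappa(R,i)=1$. Each class visits one slice in every region
and one in every row. The sizes of all the classes add up to $n$, and those of
the visitors of a slice add up to its length.

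It is enough to place the classes, as the individual symbols can then be
recovered by the usual amalgamation argument~\cite{Hil}.

\begin{lemma}\label{finish}
Suppose that the cells are labelled by classes so that each slice contains each
of its visitors $\kappa$ exactly $t_\kappa$ times, and each column contains every
class $\kappa$ exactly $t_\kappa$ times. Then the framework is realizable.
\end{lemma}
\begin{proof}
Give each class $\kappa$ its own $t_\kappa$ symbols. The cells labelled $\kappa$
are the edges of a $t_\kappa$-regular bipartite multigraph between regions and
columns. By K\H{o}nig's theorem, they can be filled so that each of these symbols
occurs once in each region and column. The cells labelled $\kappa$ in a row are
precisely those labelled $\kappa$ in some region, so each symbol also occurs once
in each row.
\end{proof}

We will need all the classes to be large. This can be arranged even if the widths
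have no common factor.

\begin{lemma}\label{large}
Let $A\neq0$ be a regular non-negative integer matrix whose non-zero entries are
at least $m\geqslant12$. Then $A$ is a sum of permutation matrices with integer
coefficients, each at least $m/(24\log_2m)$.
\end{lemma}
\begin{proof}
Let $S\geqslant m$ be the row sum of $A$, and put $U=(\lceil S/m\rceil/S)A$. Then
$U$ has positive integer row sums, and $1\leqslant U\leqslant2A/m$ on the support
of $A$. Put $X_0=A$. Given $X_j$, choose $\theta\in[1,2]$ such that
$X_j/2-\theta U$ has integer row sums, and round this matrix by~(T2) to a regular
integer matrix $X_{j+1}$. All these matrices vanish off the support of $A$, and
$D_j=X_j-2X_{j+1}$ satisfies $0\leqslant D_j\leqslant6U$.

Let $k$ be the largest integer with $12(k+1)2^k\leqslant m$, and put $\tau=2^k$.
By maximality, $\tau>m/(24(k+2))\geqslant m/(24\log_2m)$. We have
$A=\sum_{j<k}2^jD_j+\tau X_k$, so $X_k\geqslant A/\tau-6U$ and
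\[
 A=\sum_{j<k}(\tau+2^j)D_j+\tau\Bigl(X_k-\sum_{j<k}D_j\Bigr).
\]
The last bracket is at least $A/\tau-6(k+1)U\geqslant0$. Apply K\H{o}nig's theorem
to it and to each $D_j$.
\end{proof}

\subsection{Building a well-mixed class system}

For the rest of the paper, we assume the hypotheses of Theorem~\ref{main}, and
all inequalities are asserted for sufficiently large $n$. Let $h$ and $w$ be the
smallest height and width. After transposing, we may assume $w\geqslant h$. Then
$n=\rho hw\leqslant\rho w^2$, so
\begin{equation}\label{Z}
 Z=\bigl\lceil\rho\,(\log_2n)^2\bigr\rceil
 \qquad\text{satisfies}\qquad \rho\log n=o(Z),\quad w\geqslant Z^{250}.
\end{equation}

A set $C$ of classes \emph{splits} a slice if the slice has a visitor in $C$ and
a visitor outside $C$. In a split slice, labels from $C$ can be exchanged with
other labels. To repair errors later, we need every $C$ to split many slices near
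every vertical line. We achieve this by perturbing parts of $M$ at random.

A \emph{move} is an integer matrix with zero row and column sums that vanishes
off the support of $M$. If distinct regions $R$ and $R'$ cross the horizontal
line $y$, their \emph{elementary move} at $y$ has entries $+1$ at $(R,y)$ and
$(R',y+1)$, and $-1$ at $(R,y+1)$ and $(R',y)$. Put $L=Z^{74}$. Call $y$
\emph{deep} in $R$ if $R$ crosses it, $L\mid y$, and it is at distance at least
$Z^{223}$ from the top and the bottom of $R$.

\begin{lemma}\label{moves}
One can give each region $R$ the following moves $E$, which it \emph{owns}:
\begin{enumerate}
\item[(a)] for each horizontal line $y$ that $R$ crosses, a \emph{short} move, for
which $E(R,\cdot)$ is $+1$ at $y$, $-1$ at $y+1$, and zero elsewhere;
\item[(b)] for each $y$ deep in $R$, a \emph{long} move, for which $E(R,\cdot)$ is
$+1$ on $(y-L,y]$, $-1$ on $(y,y+L]$, and zero elsewhere.
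\end{enumerate}
A move owned by $R$ vanishes at all $(R',i)$ with $i\notin I_R$. Moreover,
$\sum_E|E(R',i)|\leqslant8$ for every $(R',i)$, the sum being over all owned moves.
\end{lemma}
\begin{proof}
By the horizontal version of~\eqref{area}, no line is crossed by exactly one
region. Order the regions crossing $y$ cyclically, and give each its elementary
move with the next one. This defines the short moves, which contribute at most
$4$ to each sum.

For $L\mid y$, let $W=(y-L,y+L]$. If at least two regions contain all the rows of
$W$, order them cyclically. The long move of such a region then has the required
entries on that region, and the opposite entries on the next one.

Suppose instead that only $R$ contains all the rows of $W$, and that $y$ is deep
in $R$. Let $|k|<L$. The fraction of $R$ above the line $y+k$ is at distance at
least $(Z^{223}-L)/(\rho h)$ from the integers. Any other region crossing this
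line has its top or bottom within $2L$ of it, so its fraction is within $2L/h$ of
an integer. As the fractions add up to an integer, at least
$(Z^{223}-L)/(2\rho L)\geqslant L^2$ other regions cross the line. Thus, we can
take $L-|k|$ elementary moves of $R$ at $y+k$ for each $|k|<L$, with $L^2$
distinct partners in total. Their sum is the long move.

Each row lies in at most two sets $W$, and each $W$ contributes at most $2$ to
each sum. This gives the bound $8$.
\end{proof}

\begin{lemma}\label{mix}
For each $x$ in some set of vertical lines, let $\G_x$ be a set of at least $w/6$
regions crossing $x$. There is a class system, with all sizes at least $w/Z^2$,
such that for each of these $x$, every non-empty set $C$ of classes of total size
at most $n/2$ splits at least $Z^{19}|C|$ slices of regions in $\G_x$.
\end{lemma}
\begin{proof}
\emph{Construction.} By~(T2), round $(\lfloor n/4\rfloor/n)M$ and
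$(\lfloor n/(4Z)\rfloor/n)M$ to regular integer matrices $M_0$ and $M'$. Let
$u=\lfloor w/(100Z)\rfloor$. With independent uniform signs $\xi_{q,E}$, define
\[
 M_q=M'+u\sum_E\xi_{q,E}E\quad(1\leqslant q\leqslant Z),\qquad
 M_{Z+1}=M-\sum_{q=0}^ZM_q .
\]
These matrices are regular and vanish off the support of $M$. On a slice of $R$,
Lemma~\ref{moves} gives
\[
 0.2\,w_R\leqslant M_0\leqslant0.3\,w_R,\qquad
 \frac{0.1\,w_R}{Z}\leqslant M_q\leqslant\frac{0.4\,w_R}{Z}\quad(1\leqslant q\leqslant Z),\qquad
 M_{Z+1}\geqslant0.3\,w_R .
\]
Decomposing each matrix by Lemma~\ref{large} gives a class system with sizes at
least $w/(240Z\log_2n)\geqslant w/Z^2$. The decomposition of $M_0$ is fixed before
the signs are drawn, and we call its classes \emph{reference classes}. Every
slice is visited by one of them. Their sizes are at least $w/(120\log_2n)$, so
their number is $N_0\leqslant30\rho h\log_2n=o(Zw)$.

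\emph{Matched regions.} Fix $x$, a set $C_0$ of reference classes, and integers
$m_1,\dots,m_Z\in[0,n]$. For $R\in\G_x$, let $A_R$ be the set of rows $i\in I_R$
such that all the reference classes visiting $(R,i)$ belong to $C_0$. Put
$Y_{q,R}=\sum_{i\in A_R}M_q(R,i)$. Call $R$ \emph{matched} if either
\begin{enumerate}
\item[(1)] $A_R$ and $I_R\setminus A_R$ are non-empty, and $Y_{q,R}=m_q$ for all
$1\leqslant q\leqslant Z$; or
\item[(2)] both sets have at least $w/Z^{23}$ elements, and
$|Y_{q,R}-m_q|\leqslant Z^{24}u$ for all $1\leqslant q\leqslant Z$.
\end{enumerate}
Condition on the signs of all the moves not owned by regions of $\G_x$. The
regions of $\G_x$ have disjoint sets of rows. So, by Lemma~\ref{moves}, $Y_{q,R}$
now depends only on the signs $\xi_{q,E}$ with $E$ owned by $R$, and these
variables are independent over all $q$ and $R$.

We claim that, when the size condition in (1) or (2) holds, the corresponding
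requirement for a single $q$ has probability at most $1/2$. Let $k$ be the number
of \emph{changes}, that is, of lines separating a row of $A_R$ from an adjacent
row of $I_R\setminus A_R$. The short move at a change contributes $\pm u$ to
$Y_{q,R}$. In case~(1), $k\geqslant1$, which proves the claim. In case~(2),
suppose first that $k\geqslant Z^{49}$. A sum of $k$ independent signs takes
values spaced by $2$, each with probability at most $k^{-1/2}$. So the
probability is at most $(Z^{24}+1)k^{-1/2}\leqslant1/2$.

Suppose now that $k<Z^{49}$. The blocks of $L$ rows between consecutive deep lines
of $R$ cover all but at most $2Z^{223}+2L$ of its rows, and at most $k$ blocks
meet both $A_R$ and its complement. Since $w/Z^{23}\geqslant Z^{227}$, some block
lies inside $A_R$ and another lies outside it. The long move at $y$ contributes
$\pm uc_y$, where
\[
 c_y=|A_R\cap(y-L,y]|-|A_R\cap(y,y+L]| .
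\]
Over the deep lines between our two blocks, the $c_y$ add up to $\pm L$. At most
$2k$ of them are non-zero, since $c_y\neq0$ requires a change in $(y-L,y+L)$. Hence
some $|c_y|\geqslant L/(2k)>Z^{24}$. Given all the other signs, at most one sign of
this move meets the requirement. The claim follows.

Thus, the regions of $\G_x$ are matched independently, each with probability at
most $2^{1-Z}$. With $g=|\G_x|$, the probability that at least half of them are
matched is at most $2^g\,2^{(1-Z)g/2}\leqslant2^{-Zw/13}$. There are at most
$n\,2^{N_0}(n+1)^Z=2^{o(Zw)}$ choices of $x$, $C_0$ and $(m_q)$. So, with
probability $1-o(1)$, every choice leaves at least $w/12$ regions of $\G_x$
unmatched. Fix such signs.

\emph{Counting split slices.} Let $C$ have total size $0<\sigma\leqslant n/2$, so
that $|C|\leqslant\sigma Z^2/w$. Let $C_0$ consist of the reference classes in
$C$, and let $m_q$ be the total size of the classes in $C$ that come from $M_q$.
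Let $b_R$ be the number of slices of $R$ split by $C$. The visitors of an unsplit
slice $(R,i)$ lie in $C$ if and only if $i\in A_R$. As the entries of
$M_1,\dots,M_Z$ are at most $w$, it follows that
\begin{equation}\label{near}
 \bigl||A_R|-\sigma/w_R\bigr|\leqslant b_R,\qquad |Y_{q,R}-m_q|\leqslant b_Rw .
\end{equation}
If $b_R=0$, then $R$ satisfies (1). Hence $C$ splits at least $w/12$ slices. For
$\sigma\leqslant w^2/Z^{22}$ this is enough, because then
$Z^{19}|C|\leqslant w/Z$.

Finally, let $\sigma>w^2/Z^{22}$. If $b_R<Z^{22}$, then by~\eqref{near} and
$\sigma\leqslant n/2$, both $A_R$ and $I_R\setminus A_R$ have at least
$\sigma/(\rho w)-Z^{22}\geqslant w/Z^{23}$ elements. Also,
$b_Rw\leqslant Z^{24}u$, so $R$ satisfies (2). Therefore, every unmatched region
has $b_R\geqslant Z^{22}$, and the number of split slices is at least
\[
 \frac{Z^{22}w}{12}\geqslant\frac{Z^{21}\rho h}{2}
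 =\frac{Z^{21}n}{2w}\geqslant Z^{19}|C| . \qedhere
\]
\end{proof}

\section{The algorithm}

\subsection{Description}

We now prove Theorem~\ref{main} by constructing the labelling required in
Lemma~\ref{finish}. Each slice will receive the correct labels from the start.
The error in the columns is measured by
\[
 e_\kappa(x)=\#\{\text{labels }\kappa\text{ to the left of the line }x\}-t_\kappa x ,
\]
and our goal is to make every $e_\kappa(x)$ vanish. All lines in this section are
vertical. Put $s_0=Z^3$ and $s=100s_0$, and note that $w>2s$.

\medskip\noindent\textbf{Step 1: choose the strips.}
Call a line \emph{hard} if the regions crossing it have total height less than
$n/3$. In particular, the lines $0$ and $n$ are hard. More than $2n/3$ rows have a
region boundary on any given hard line. Thus, two hard lines carry boundaries in
a common row, and are at least $w$ apart.

Call a line \emph{calm} if at most $n/12$ rows have a boundary within distance
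$s_0$ of it. Among any $40s_0$ consecutive lines, a given row has a boundary
within distance $s_0$ of at most $3s_0$, as its boundaries are at least $w$ apart.
Since $3/40<1/12$, one of these lines is calm.

Select \emph{cuts} from left to right, starting at $0$. If the next hard line is
within distance $s$, select it. Otherwise, select a calm line at a distance in
$(s_0,41s_0]$. Every hard line becomes a cut, and the \emph{strips} between
consecutive cuts have widths between $s_0$ and $s$. A non-empty intersection of a
slice with a strip is a \emph{piece}. It is \emph{long} if it has at least $s_0$
cells, and \emph{short} otherwise.

\medskip\noindent\textbf{Step 2: choose the classes.}
For a line $x$ that is not a cut, let $\G_x$ consist of the regions that cross $x$
and have long pieces in the strip containing $x$. Their total height is at least
$n/6$. Indeed, if a side of the strip is hard, then in more than $2n/3$ rows a
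single slice spans the strip. Otherwise both sides are calm, so at most $n/6$ rows
have a short piece in the strip, while slices cross $x$ in at least $n/3$ rows.
The largest height is $n/w$, so $|\G_x|\geqslant w/6$. Take the class system given
by Lemma~\ref{mix}.

\medskip\noindent\textbf{Step 3: distribute the labels among the pieces.}
At each cut $x$, we round the numbers $t_\kappa f_R(x)$ up or down to integers
\[
 F_{R,\kappa}(x)=t_\kappa f_R(x)+\varepsilon_{R,\kappa}(x).
\]
Only the regions crossing $x$ need rounding. For such a region, let $p_R^-$ and
$p_R^+$ be the lengths of its pieces immediately to the left and right of $x$.
As $w>2s$, at least one of them is the full width of its strip. Hence, if the
regions are ordered by $p_R^+-p_R^-$, then $p_R^+$ is non-decreasing and $p_R^-$
is non-increasing.

Apply (T2) to two families of sets of pairs $(R,\kappa)$. The first has one set
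for each slice, given by its visitors. The second consists, for each fixed
$\kappa$, of the initial segments of the order above. The sum for a slice is the
integer $w_Rf_R(x)$, and the full sum for a class is an integer by~\eqref{area}.
So both are preserved. For each $\kappa$, the partial sums of the
$\varepsilon_{R,\kappa}(x)$ lie in $(-1,1)$, and their total is zero. Summation by
parts gives
\begin{equation}\label{abel}
 \Bigl|\sum_R\varphi_R\,\varepsilon_{R,\kappa}(x)\Bigr|\leqslant1
 \quad\text{whenever }\varphi_R\in[0,1]\text{ is monotone in this order.}
\end{equation}

Let $R$ meet the strip between the cuts $x_0<x_1$. To the piece of the slice of
$R$ visited by $\kappa$, give $F_{R,\kappa}(x_1)-F_{R,\kappa}(x_0)$ labels
$\kappa$. For a long piece, this difference was at least
$t_\kappa s_0/w_R\geqslant Z/\rho\geqslant2$ before rounding. Thus, \emph{a long
piece receives every visitor of its slice at least once}. For a short piece,
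$F_{R,\kappa}(x_0)=0$ or $F_{R,\kappa}(x_1)=t_\kappa$, so the difference is
non-negative. Each piece receives as many labels as it has cells, and each slice
receives each visitor $\kappa$ exactly $t_\kappa$ times. Moreover,
$e_\kappa(x)=0$ at every cut, however the labels are arranged within the pieces.

\medskip\noindent\textbf{Step 4: arrange the labels.}
Suppose for the moment that every piece is arranged uniformly at random. For
$x_0<x<x_1$, let $\varphi_R$ be the fraction of a piece of $R$ in this strip that
lies to the left of $x$. The expected number of labels $\kappa$ in $R$ to the left
of $x$ is $(1-\varphi_R)F_{R,\kappa}(x_0)+\varphi_RF_{R,\kappa}(x_1)$, and the
same interpolation formula holds for $t_\kappa f_R(x)$. Therefore,
\[
 \E\,e_\kappa(x)=\sum_R(1-\varphi_R)\,\varepsilon_{R,\kappa}(x_0)
 +\sum_R\varphi_R\,\varepsilon_{R,\kappa}(x_1).
\]
For regions crossing $x_0$, we have $\varphi_R=\min\{1,(x-x_0)/p_R^+\}$. For those
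crossing $x_1$, we have $1-\varphi_R=\min\{1,(x_1-x)/p_R^-\}$. So~\eqref{abel}
gives $|\E\,e_\kappa(x)|\leqslant2$.

We fix the short pieces deterministically. To an arrangement of a piece,
associate the vector whose $(\kappa,x)$ coordinate is its number of labels
$\kappa$ to the left of $x$, minus the expectation of this number. The vector has
$\ell_1$ norm at most $2s^2$, and the vectors of the cyclic shifts of any one
arrangement average to zero. By Lemma~\ref{BF}, we can choose one shift for each
short piece so that the sum of the vectors has all coordinates at most $4s^2$ in
absolute value. Arrange the long pieces independently and uniformly at random.
Then
\begin{equation}\label{bias}
 |\E\,e_\kappa(x)|\leqslant5s^2\qquad\text{for all }\kappa\text{ and }x .
\end{equation}

\medskip\noindent\textbf{Step 5: repair the errors.}
Give each long piece an independent uniform parity. Its cells in columns $x$ and
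$x+1$, if it has both, form a \emph{domino} when $x$ has that parity. All dominoes
are disjoint. For a line $x$ that is not a cut, form a directed multigraph $H_x$
on the classes, with one arc for each domino across $x$, directed from its left
label to its right label. Choose a set of arcs in which outdegree minus indegree
equals $e_\kappa(x)$ at every $\kappa$, and exchange the two labels in each
corresponding domino.

An exchange along an arc $\kappa\to\kappa'$ decreases $e_\kappa(x)$ by one and
increases $e_{\kappa'}(x)$ by one. It affects no other line, and preserves the
content of every slice. So, if the required sets of arcs exist, all the errors
vanish, and Lemma~\ref{finish} yields a realization.

\subsection{Probability of success}

It remains to show that the last step can be carried out.

\begin{lemma}
With probability $1-o(1)$, the sets of arcs required in Step~5 exist for all $x$.
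\end{lemma}
\begin{proof}
Fix a line $x$ that is not a cut, and write $e(C)=\sum_{\kappa\in C}e_\kappa(x)$.
The errors of all the classes add up to zero. By~(T3) and passing to complements,
it suffices that, for each non-empty $C$ of total size at most $n/2$, at least
$|e(C)|$ arcs leave $C$ and at least $|e(C)|$ arcs enter it.

Let $b$ be the number of slices of regions in $\G_x$ that $C$ splits. By
Lemma~\ref{mix}, $b\geqslant Z^{19}|C|$. Each of these slices has a long piece
across $x$, containing labels both in and outside $C$. This piece gives an arc
leaving $C$ with probability at least $1/(2s^2)$, independently of the other
pieces. By~(T4), the probability that fewer than $b/(4s^2)$ arcs leave $C$ is at
most $\exp(-b/(16s^2))$. The same holds for entering arcs.

Only these $b$ pieces make a random contribution to $e(C)$, and each contribution
lies in an interval of length $s$. By~\eqref{bias},
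$|\E\,e(C)|\leqslant5s^2|C|\leqslant b/(8s^2)$. So~(T4) gives
\[
 \Pr\Bigl(|e(C)|>\frac b{4s^2}\Bigr)\leqslant2\exp\Bigl(-\frac b{32s^6}\Bigr).
\]
As $s=100Z^3$ and $\log n=o(Z)$, we have $b/(32s^6)\geqslant3|C|\ln n$. Hence the
condition fails for $x$ and $C$ with probability at most $4n^{-3|C|}$. There are
at most $n$ classes, so the total probability of failure is at most
$n\sum_{k\geqslant1}4n^{-2k}=o(1)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Computational complexity}

The construction for Theorem~\ref{arith} is deterministic. Each reduction removes
a prime factor from one of the distinct periods, and does not increase the number
of tracks, so it runs in time polynomial in $n$. The construction for
Theorem~\ref{main} uses polynomially many roundings, bipartite matchings, flows
and linear systems, all of polynomial size. Its two random stages succeed with
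probability $1-o(1)$. The property in Lemma~\ref{mix} never has to be tested, since
the output is a realization whenever the flows in Step~5 exist.

\section{Conclusions}

We have shown that every large rectangular framework of spread at most
$n^{1/600}$ is realizable, whatever the arrangement of its regions. We have also
answered Vaughan's question for all prime power orders, and the question of
Courtiel and Vaughan on the torus. The exponent $1/600$ has not been optimized,
and the value of $n_0$ given by the proof is very large.

These results fall short of Vaughan's question in full generality. A
counterexample would need at least three distinct heights, two of them
incomparable under divisibility, and either $n<n_0$ or $\rho>n^{1/600}$. The
restriction on the spread arises because a class must fit in the shortest slices,
and yet occur in every long piece of the longest ones.

\appendix
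\section{Standard tools}\label{tools}

Proofs of (T1)--(T3) can be found in~\cite{Sch}.
\begin{enumerate}
\item[(T1)] \emph{K\H{o}nig's theorem.} A regular non-negative integer matrix is a
sum of permutation matrices. Equivalently, a regular bipartite multigraph
decomposes into perfect matchings.
\item[(T2)] \emph{Laminar rounding.} A family of sets is laminar if any two members
are disjoint or nested. Given a real vector and two laminar families of sets of
coordinates, one can round each coordinate up or down so that the sum over each
member of either family is also rounded up or down. This follows from the total
unimodularity of the incidence matrix of the two families. In particular, a
matrix with integer row and column sums can be rounded without changing these
sums or its zero entries~\cite{Bar}.
\item[(T3)] \emph{Gale's theorem}~\cite{Gal}. Let integers $e_v$ with sum zero be
assigned to the vertices of a directed multigraph. Some set of arcs has outdegree
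minus indegree equal to $e_v$ at every $v$ if and only if at least
$\sum_{v\in C}e_v$ arcs leave each vertex set $C$.
\item[(T4)] \emph{Chernoff--Hoeffding bounds}~\cite{Hoe}. If $X$ is a sum of
independent indicators, then $\Pr(X\leqslant\E X/2)\leqslant\exp(-\E X/8)$. If $X$
is a sum of $b$ independent variables, each in an interval of length $s$, then
$\Pr(|X-\E X|\geqslant a)\leqslant2\exp(-2a^2/(bs^2))$.
\end{enumerate}
We also use a standard variant of the argument of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{BF}
Let $V_1,\dots,V_m$ be finite sets of vectors of $\ell_1$ norm at most $\Delta$,
each with $0$ in its convex hull. Then there are $v_j\in V_j$ with
$\|\sum_jv_j\|_\infty\leqslant2\Delta$.
\end{lemma}
\begin{proof}
Start with a convex combination equal to zero in each $V_j$. Call a coefficient
\emph{floating} if it lies in $(0,1)$, and suppose that there are $f>0$ of these.
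At most $f/2$ sets have a floating coefficient. Call a coordinate \emph{heavy} if
its absolute values in the vectors with floating coefficients add up to more than
$2\Delta$. Fewer than $f/2$ coordinates are heavy. So we can vary the floating
coefficients, preserving their sum in each $V_j$ and the heavy coordinates of the
total, until one more coefficient reaches $0$ or $1$. Repeat until none floats.
A coordinate of the total stays zero while it is heavy, and changes by at most
$2\Delta$ afterwards.
\end{proof}

\section{An explicit example}

To illustrate Theorem~\ref{arith}, take $n=4$ and the toroidal framework on the
left, in which the region $D$ wraps around:
\[
 \begin{matrix}A&A&D&D\\A&A&C&C\\B&B&C&C\\B&B&D&D\end{matrix}
 \qquad\qquad
 \begin{matrix}0&2&3&1\\1&3&0&2\\2&0&1&3\\3&1&2&0\end{matrix}
\]
The four row segments have distinct supports, so they are joined into two rings,
which form one bundle. Modulo $2$, this gives $\lambda_A(i)=\lambda_B(i)=i$ and
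$\lambda_C(i)=\lambda_D(i)=i+1$. The column segments already form two bundles,
giving $\mu_A(j)=\mu_C(j)=j$ and $\mu_B(j)=\mu_D(j)=j+1$. Taking $\lambda$ as the
low binary digit and $\mu$ as the high one yields the realization on the right.

\end{document}
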